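# A sharp form of Ambrozio's inequality for static three-manifolds, and a Penrose inequality for two horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrozio proved that a compact simply connected static three-manifold of scalar curvature 6, other than the hemisphere, satisfies $\sum k_i|\Sigma_i|\le\frac{4\pi}{3}\sum k_i$. Here $\Sigma_i$ are the horizons and $k_i$ their surface gravities. For two horizons we find the optimal bound for every pair $(k_1,k_2)$. Equality characterizes the Schwarzschild–de Sitter family and the cylinder. This yields the sharp inequality $|\Sigma_1|+\sqrt{|\Sigma_1||\Sigma_2|}+|\Sigma_2|\le4\pi$, with no further hypothesis. For any number of horizons we show that $\sum k_i|\Sigma_i|\le4\pi\min k_i$.

## 1. Introduction

In this paper a *static triple* $(M,g,V)$ is a compact connected Riemannian three-manifold with nonempty boundary, with a smooth function $V$ that is positive in the interior, vanishes on $\partial M$, and satisfies
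$$\nabla^2V=V(\mathrm{Ric}-3g),\qquad \Delta V=-3V. \tag{1.1}$$
The scalar curvature is 6. The components $\Sigma_1,\dots,\Sigma_\ell$ of $\partial M$ are the *horizons*. They are totally geodesic, and $|\nabla V|$ equals a constant $k_i>0$ on $\Sigma_i$. We write $|\Sigma_i|=4\pi r_i^2$. Integrating (1.1) gives
$$\sum_i k_i|\Sigma_i|=3\int_MV\,d\mu. \tag{1.2}$$

The round hemisphere has one horizon. The following *model triples* have two. In each, $V$ may be multiplied by any positive constant.

* The cylinder $[0,\pi/\sqrt3]\times S^2$, with $g=ds^2+\frac13g_{S^2}$ and $V=\sin(\sqrt3s)$.
* The Schwarzschild–de Sitter triples $[r_1,r_2]\times S^2$, with $g=V^{-2}dr^2+r^2g_{S^2}$ and $V^2=1-r^2-2m/r$, for $0<m<3^{-3/2}$.

Every model triple satisfies
$$r_1^2+r_1r_2+r_2^2=1,\qquad \frac{k_1}{k_2}=\frac{r_2(r_2+2r_1)}{r_1(r_1+2r_2)}. \tag{1.3}$$
In particular, every pair of positive numbers $(k_1,k_2)$ occurs for some model triple.

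### Known results

Boucher–Gibbons–Horowitz [BGH] and Shen [Sh] proved that $\sum k_i|\Sigma_i|\le4\pi\sum k_i$. Ambrozio improved this as follows.

**Theorem** ([A, Theorem C]). *A simply connected static triple is the hemisphere, or the cylinder, or satisfies*
$$\sum_ik_i|\Sigma_i|<\frac{4\pi}{3}\sum_ik_i. \tag{1.4}$$

To my knowledge, this is still the best general upper bound for $\sum k_i|\Sigma_i|$ in terms of the $k_i$. It is strict on every Schwarzschild–de Sitter triple.

Later results adapted to that family need further data or hypotheses.

* Borghini and Mazzieri [BM] bound the area of the horizon of largest surface gravity in each component of $\{V<\max V\}$, in terms of $k_i/\max V$.
* The uniqueness theorems of [BM, BCM] make assumptions on the maximum set of $V$.
* Wang and Wang [WW] prove an inequality for two horizons under assumptions on the curvature of the horizons.

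Recently Rocha de Farias [F] showed that every horizon, except possibly one of largest area, is stable and has area at most $4\pi/3$.

Static triples with arbitrarily many horizons are now known to exist [Oz, M]; see also [LR]. I know of no classification in the case of two horizons.

### New results

**Theorem 1.** *Every static triple with exactly two horizons satisfies*
$$k_1|\Sigma_1|+k_2|\Sigma_2|\le\frac{8\pi}{3}\Big(k_1+k_2-\sqrt{k_1^2-k_1k_2+k_2^2}\Big). \tag{1.5}$$
*Equality holds if and only if the triple is the cylinder or a Schwarzschild–de Sitter triple.*

We have $k_1^2-k_1k_2+k_2^2=\frac14(k_1+k_2)^2+\frac34(k_1-k_2)^2$. So (1.5) is strictly stronger than (1.4) whenever $k_1\ne k_2$, and the ratio of the two bounds is unbounded as $k_1/k_2\to\infty$. By (1.3), the bound (1.5) is optimal for every $(k_1,k_2)$.

Because the bound is optimal, the surface gravities can be eliminated from it.

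**Corollary 2 (Penrose inequality).** *Every static triple with exactly two horizons satisfies*
$$|\Sigma_1|+\sqrt{|\Sigma_1||\Sigma_2|}+|\Sigma_2|\le4\pi .$$
*Equality holds if and only if the triple is the cylinder or a Schwarzschild–de Sitter triple.*

The Hawking masses $m_i=\frac12r_i(1-r_i^2)$ satisfy $m_2-m_1=\frac12(r_2-r_1)(1-r_1^2-r_1r_2-r_2^2)$. Thus the mass of the smaller horizon never exceeds that of the larger one.

For more horizons, a much simpler argument gives the following.

**Theorem 3.** *Every static triple satisfies $\sum_ik_i|\Sigma_i|\le4\pi\min_ik_i$, with equality only for the hemisphere. In particular $|\partial M|\le4\pi$, and for $\ell\ge3$ the constant $4\pi/3$ in (1.4) can be replaced by $4\pi/\ell$.*

For connected boundary these results do not improve (1.4), and they do not settle the conjectured uniqueness of the hemisphere.

### Method

Theorem 1 follows from a conformally invariant inequality, Theorem 4 below, whose proof does not use the static equations. We foliate $M$ by the level sets of the electrostatic potential between the horizons. Two divergence identities control two partial traces of the Ricci tensor of $V^2d\theta^2+g$. We combine them with *unequal* weights, chosen so that the unknown capacity of the two horizons drops out. A conformal change, obtained from a linear eigenvalue problem, absorbs the resulting trace-free Ricci term.

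Several ingredients come from earlier work.

* The use of Gauss–Bonnet on level sets follows Stern [St].
* The use of an adapted conformal metric and of the total $\sigma_2$-curvature follows Gursky [G1, G2] and [A].
* The electrostatic field is the static form of a harmonic self-dual two-form, as used in [G1, Le]. Conformal factors affine in the potential appear in [AM].
* Theorem 3 is Bishop's comparison centred on a horizon. Bishop's theorem was applied to a single horizon in [GHP], and to conical Einstein metrics in [LS, BL].

## 2. The conformal setting

Let $M$ be a compact connected three-manifold with boundary. Call $(g,V)$ a *regular pair* if $V>0$ in the interior and the following holds in Fermi coordinates $g=ds^2+g_s$ at each boundary component $\Sigma_i$: the family $g_s$ extends smoothly as an even function of $s$, the function $V$ extends smoothly as an odd function, and $\partial_sV|_{s=0}$ is a constant $k_i>0$.

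The metric $g$ is then smooth on the double $DM$. A function on $M$ is called *even* if its even extension to $DM$ is smooth.

**Lemma 2.1.** *A static triple is a regular pair.*

*Proof.* This is known (compare [C]), but the proof is short. Let a prime denote $\partial_s$, and put $A=\frac12g_s'$ and $H=\operatorname{tr}A$. Then (1.1) gives
$$(VA)'=V(\mathrm{Ric}_{g_s}+2A^2-HA-3g_s)-\nabla^2_{g_s}V,\qquad V''=-HV'-\Delta_{g_s}V-3V.$$
Let $A_j,V_j$ be the Taylor coefficients at $s=0$, so $A_0=0$, $V_0=0$ and $V_1=k_i$. At order $s^j$, the first equation determines $(j+1)k_iA_j$ from earlier coefficients. The second then determines $V_{j+2}$.

So $g_0$ and $k_i$ determine both Taylor series. The pair $(g_{-s},-V(-s))$ is a formal solution with the same data, which proves the parity. ∎

For a regular pair let $h=V^2d\theta^2+g$ on $S^1\times\operatorname{int}M$, and let $e_0=V^{-1}\partial_\theta$. Then
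$$\mathrm{Ric}_h(e_0,e_0)=-\frac{\Delta V}{V},\qquad \mathrm{Ric}_h|_{TM}=\mathrm{Ric}-\frac{\nabla^2V}{V}, \tag{2.1}$$
and the mixed components vanish. Let $S$ be the scalar curvature of $h$, and $\mathring{\mathrm{Ric}}_h$ its trace-free Ricci tensor. Define
$$dm=\frac{V\,d\mu}{4\pi},\qquad J(g,V)=\frac1{48}\int_M\big(S^2-12|\mathring{\mathrm{Ric}}_h|^2\big)\,dm .$$
For a static triple $\mathrm{Ric}_h=3h$. By (1.2), in that case
$$S=12,\qquad J=\sum_ik_ir_i^2. \tag{2.2}$$

For $k_1,k_2>0$ put
$$F(k_1,k_2)=\min_{(X_1,X_2)\neq0}\frac{k_1X_1^2+k_2X_2^2}{X_1^2+X_1X_2+X_2^2}=\frac23\Big(k_1+k_2-\sqrt{k_1^2-k_1k_2+k_2^2}\Big). \tag{2.3}$$
Indeed, $F$ is the smaller root of $(k_1-F)(k_2-F)=F^2/4$. We have $0<F<\min k_i$, and a minimizer satisfies $(k_1-F)X_1=FX_2/2$. So the minimum is attained with $X_1,X_2>0$.

**Theorem 4.** *Suppose that $M$ has exactly two boundary components and $H^1(M;\mathbb R)=0$. Let $(g,V)$ be a regular pair with $S>0$ on $M$. Then*
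$$J(g,V)\le F(k_1,k_2).$$
*Equality holds if and only if $(M,v^2g,vV)$ is a model triple for some positive even function $v$.*

### Elliptic theory at the horizons

Choose a smooth positive function $k$ on $M$ that equals $k_i$ near $\Sigma_i$. For $d\in\{1,3\}$, let $M_d$ be the closed manifold obtained from $M\times S^d$ by collapsing the sphere over each boundary point. By regularity of the pair, $g+(V/k)^2g_{S^d}$ is a smooth metric on $M_d$.

Smooth rotation-invariant functions on $M_d$ correspond to even functions on $M$. On these, the operator
$$\Delta_df=V^{-d}\operatorname{div}(V^d\nabla f)$$
agrees with $\Delta_{M_d}f+d\,\langle\nabla\log k,\nabla f\rangle$. The latter is a smooth elliptic operator on $M_d$, symmetric with respect to a smooth positive measure. So standard elliptic theory applies to $\Delta_d$, including at the horizons.

Near each horizon, $h$ is locally isometric to the metric of $M_1$, by rescaling $\theta$. Hence the curvature of $h$ is bounded, and $S$ is even.

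**Lemma 2.2.** *If $v$ is a positive invariant $C^2$ function on $M_1$, then $J(v^2g,vV)=J(g,V)$.*

*Proof.* By approximation we may assume that $v=e^w$ is smooth. The new four-metric is $v^2h$. Let $P=\frac12(\mathrm{Ric}_h-\frac S6h)$, so that $S^2-12|\mathring{\mathrm{Ric}}_h|^2=96\,\sigma_2(P)$. The standard transformation law in dimension four is $e^{4w}\sigma_2(\tilde P)=\sigma_2(P)+\operatorname{div}_hW$, where
$$W=\tfrac12\big((\Delta_hw)\nabla w-\nabla_h^2w(\nabla w)+|\nabla w|^2\nabla w\big)+P(\nabla w)-(\operatorname{tr}P)\nabla w .$$
The field $W$ is bounded, independent of $\theta$ and tangent to $M$. We have $V\operatorname{div}_hW=\operatorname{div}_g(VW)$, and this integrates to zero because $V=0$ on $\partial M$. ∎

From now until the end of the proof of Theorem 4, we assume its hypotheses.

**Lemma 2.3 (the potential).** *There are $L>0$ and an even function $\varphi:M\to[0,L]$, equal to $0$ on $\Sigma_1$ and to $L$ on $\Sigma_2$, with the following properties.*

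1. *The field $Z=V^{-1}\nabla\varphi$ is smooth on $M$ and divergence free. Along $\partial M$ it is normal and nowhere zero.*
2. *$\int_{\{\varphi=t\}}|Z|=4\pi$ for $t=0$, for $t=L$, and for every regular value $t\in(0,L)$.*
3. *For every regular value $t\in(0,L)$, the level set $\{\varphi=t\}$ is a connected closed surface.*
4. *For every compact $\mathcal K\subset\operatorname{int}M$, the function $|\nabla^2\varphi|^2/|\nabla\varphi|$ is integrable on $\mathcal K\cap\{Z\ne0\}$.*

*Proof.* Let $\varphi_0$ be smooth, equal to 0 near $\Sigma_1$ and to 1 near $\Sigma_2$. We look for $\varphi=\varphi_0+V^2\zeta$. A computation gives
$$\operatorname{div}\big(V^{-1}\nabla(V^2\zeta)\big)=V\mathcal L\zeta,\qquad \mathcal L=\Delta_3+2\,\frac{\Delta V}{V},$$
and $\Delta V/V$ is even.

If an even function $\zeta$ satisfies $\mathcal L\zeta=0$, then $V^2\zeta=0$ by the maximum principle in $\operatorname{int}M$. By the Fredholm alternative for invariant functions on $M_3$, there is therefore an even $\zeta$ with
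$$\mathcal L\zeta=-V^{-1}\operatorname{div}(V^{-1}\nabla\varphi_0).$$
Then $\operatorname{div}Z=0$, and the maximum principle gives $0<\varphi<1$ in the interior.

Near $\Sigma_1$, the function $\zeta=\varphi/V^2$ is a nonnegative, nonzero solution of $\mathcal L\zeta=0$ on $M_3$. The strong maximum principle gives $\zeta>0$ on $\Sigma_1$. Likewise $\zeta<0$ on $\Sigma_2$. Since $Z=V\nabla\zeta+2\zeta\nabla V$ near $\partial M$, (1) follows.

The flux in (2) is independent of $t$ by the divergence theorem. We multiply $\varphi$ by a constant $L>0$ to make it $4\pi$.

For (3), the maximum principle shows that every component of $\{\varphi<t\}$ contains $\Sigma_1$. So this set is connected, and similarly so is $\{\varphi>t\}$. If the level set were disconnected, some loop would cross one of its two-sided components exactly once. This contradicts $H^1(M;\mathbb R)=0$.

For (4), put $f_\varepsilon=(|\nabla\varphi|^2+\varepsilon^2)^{1/2}$ and work on a compact neighbourhood of $\mathcal K$ in the interior. There $|\Delta\varphi|=|\langle\nabla\log V,\nabla\varphi\rangle|\le C|\nabla\varphi|$. A trace-free symmetric $3\times3$ matrix has operator norm at most $\sqrt{2/3}$ times its norm. Hence
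$$|\nabla f_\varepsilon|^2\le\tfrac34|\nabla^2\varphi|^2+C|\nabla\varphi|^2 .$$
Bochner's formula reads
$$f_\varepsilon\Delta f_\varepsilon=|\nabla^2\varphi|^2-|\nabla f_\varepsilon|^2+\langle\nabla\varphi,\nabla\Delta\varphi\rangle+\mathrm{Ric}(\nabla\varphi,\nabla\varphi).$$
So $\Delta f_\varepsilon\ge|\nabla^2\varphi|^2/(4f_\varepsilon)-C$, with $C$ independent of $\varepsilon$. Multiply by a fixed cutoff function, integrate by parts twice, and let $\varepsilon\to0$ using monotone convergence. ∎

The change $(g,V)\mapsto(v^2g,vV)$ preserves three things: the equation $\operatorname{div}(V^{-1}\nabla\varphi)=0$, the measure $|Z|\,dA$ on level sets, and the constants $k_i$. It multiplies $|Z|$ by $v^{-2}$.

## 3. Two divergence identities

This section is local. It applies to any smooth $g$, $V>0$ and $\varphi$ with $\operatorname{div}(V^{-1}\nabla\varphi)=0$ and $\nabla\varphi\ne0$. Put
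$$N=|\nabla\varphi|,\qquad n=\frac{\nabla\varphi}{N},\qquad E=\frac NV=e^{2u}.$$
Decompose
$$\nabla u=u_nn+\tau,\qquad \nabla\log V=\eta\,n+\xi,\qquad \tau,\xi\perp n .$$
Let $A$, $H=\operatorname{div}n$ and $K$ be the second fundamental form, mean curvature and Gauss curvature of the level sets. Let $\mathring A$ be the trace-free part of $A$.

Let $2\kappa_1$ be the trace of $\mathrm{Ric}_h$ on $\operatorname{span}(e_0,n)$, and $2\kappa_2$ its trace on the tangent plane of the level set. Write $V_{nn}=\nabla^2V(n,n)$, and let $R$ be the scalar curvature of $g$. By (2.1),
$$2\kappa_1=\mathrm{Ric}(n,n)-\frac{\Delta V+V_{nn}}V,\qquad 2\kappa_2=R-\mathrm{Ric}(n,n)-\frac{\Delta V-V_{nn}}V .$$
The difference $\kappa_1-\kappa_2$ is the inner product of $\mathrm{Ric}_h$ with the trace-free unit tensor $\frac12\operatorname{diag}(1,1,-1,-1)$. Therefore
$$\kappa_1+\kappa_2=\tfrac12S,\qquad|\kappa_1-\kappa_2|\le|\mathring{\mathrm{Ric}}_h|. \tag{3.1}$$

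**Lemma 3.1.** *We have*
$$N^{-1}\operatorname{div}\big(N(\nabla u-\eta n)\big)=\kappa_1+u_n^2+2|\tau|^2+\tfrac12|\mathring A|^2, \tag{3.2}$$
$$N^{-1}\operatorname{div}(N\nabla u)=\kappa_2-K+2u_n^2+|\tau|^2+|\xi+\tau|^2. \tag{3.3}$$

*Proof.* The equation $\operatorname{div}(En)=0$ gives $H=-2u_n$. The field $\nabla_nn$ is the tangential part of $\nabla\log N$, so $\nabla_nn=\xi+2\tau$. Hence
$$\nabla_nn-Hn=\xi+2\nabla u,\qquad|A|^2-H^2=|\mathring A|^2-2u_n^2 .$$
We use the general identities
$$\operatorname{div}(\nabla_nn-Hn)=\mathrm{Ric}(n,n)+|A|^2-H^2,$$
$$\operatorname{div}(V\xi)=\Delta V-V_{nn}-\langle\nabla V,\nabla_nn\rangle-HV\eta .$$
Together with $\nabla\log N=\xi+2\tau+(\eta+2u_n)n$ and $\nabla\log E=2\nabla u$, they give
$$\begin{aligned}
\text{(a)}\quad&N^{-1}\operatorname{div}\big(N(\xi+2\nabla u)\big)=\mathrm{Ric}(n,n)+|\mathring A|^2+2u_n^2+2\eta u_n+|\xi+2\tau|^2,\\
\text{(b)}\quad&N^{-1}\operatorname{div}(N\xi)=\frac{\Delta V-V_{nn}}V+2\eta u_n-|\xi|^2,\\
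\text{(c)}\quad&N^{-1}\operatorname{div}\big(N(\xi+\eta n)\big)=\frac{\Delta V}V+2\eta u_n+2\langle\xi,\tau\rangle .
\end{aligned}$$
The combination $\frac12[(\mathrm a)+(\mathrm b)]-(\mathrm c)$ is (3.2). The Gauss equation reads
$$R-\mathrm{Ric}(n,n)=2K+\mathrm{Ric}(n,n)+|\mathring A|^2-2u_n^2 .$$
With it, $\frac12[(\mathrm a)-(\mathrm b)]$ becomes (3.3). ∎

Let $\rho=\rho(\varphi)>0$ be such that $1/\rho$ is an affine function of $\varphi$. Let $\beta\in\mathbb R$ satisfy $\rho+\beta>0$. Define the positive weights
$$a=\rho^2+\beta\rho,\qquad b=\rho^2. \tag{3.4}$$
Primes now denote derivatives with respect to $\varphi$.

**Lemma 3.2.** *The vector field $Y=N\big((a+b)\nabla u-a\eta\,n+\tfrac12a'Nn\big)$ satisfies*
$$\operatorname{div}Y=N\,(a\kappa_1+b\kappa_2-bK+\mathcal D), \tag{3.5}$$
*where*
$$\mathcal D=\tfrac a2|\mathring A|^2+(2a+b)|\tau|^2+b|\xi+\tau|^2+(a+2b)\big(\partial_n(u+\log\rho)\big)^2\ge0 .$$

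*Proof.* Use Lemma 3.1 and $\operatorname{div}(N^2n)=2N^2(\eta+u_n)$. The terms $a'N\eta$ cancel. We obtain (3.5), with the last summand of $\mathcal D$ replaced by
$$(a+2b)u_n^2+(2a'+b')Nu_n+\tfrac12a''N^2 .$$
Let $\sigma$ be the constant $(1/\rho)'$, so that $\rho'=-\sigma\rho^2$. Then
$$a+2b=3\rho^2+\beta\rho,\qquad2a'+b'=-2\sigma\rho\,(a+2b),\qquad\tfrac12a''=\sigma^2\rho^2(a+2b).$$
So the expression equals $(a+2b)(u_n-\sigma\rho N)^2$. Finally, $\partial_n\log\rho=-\sigma\rho N$. ∎

## 4. The integrated inequality

Let $\varphi$ be the potential of Lemma 2.3, and let $\Omega=\{Z\ne0\}\cap\operatorname{int}M$. Let $a,b$ be weights on $[0,L]$ as in (3.4).

**Proposition 4.1.** *Let $v$ be a positive invariant $C^2$ function on $M_1$ that is smooth where $Z\neq0$. Compute $dm$ and all quantities of Section 3 with respect to $(v^2g,vV)$. Then*
$$k_1a(0)+k_2a(L)+\int_0^Lb\,dt\ \ge\ \int_\Omega(a\kappa_1+b\kappa_2+\mathcal D)\,E\,dm. \tag{4.1}$$
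*Equality requires almost every level set to be a sphere. Moreover, for every continuous function $f$,*
$$\int_Mf(\varphi)E^2\,dm=\int_0^Lf(t)\,dt. \tag{4.2}$$

*Proof.* In this proof $g,V$ denote the new pair. Note that $E\,dm=N\,d\mu/4\pi$. So (4.2) follows from the coarea formula, Sard's theorem and Lemma 2.3(2).

*The horizons.* Near $\partial M$, both $n$ and $u$ are smooth up to the boundary. So is $\xi$, because the tangential part of $\nabla V$ vanishes on $\partial M$. Since $N\eta=E\,\partial_nV$, the field $Y$ is smooth there too, and $Y=-aE\nabla V$ on $\partial M$. Its outward flux is therefore $4\pi\big(k_1a(0)+k_2a(L)\big)$.

*The critical set.* The set $\{Z=0\}$ is compact and lies in the interior. Near it the pair is $C^2$, so its curvature is bounded. Its Hessian of $\varphi$ differs from the original one by $O(N)$, so Lemma 2.3(4) still holds.

On a fixed neighbourhood of this set, intersected with $\Omega$, we have
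$$|Y|+|\nabla E|\le C(|\nabla^2\varphi|+N).$$
By the Gauss equation, each term on the right of (3.5) is bounded there by $C(1+|\nabla^2\varphi|^2/N)$. Hence each term is integrable on $\Omega$.

Let $\vartheta$ be a smooth function equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. Put $\vartheta_\varepsilon=\vartheta(E/\varepsilon)$. For small $\varepsilon$ it equals 1 near $\partial M$, and
$$\int|Y||\nabla\vartheta_\varepsilon|\,d\mu\le C\int_{\{\varepsilon\le E\le2\varepsilon\}}\frac{(|\nabla^2\varphi|+N)^2}{N}\,d\mu\longrightarrow0$$
by dominated convergence. Applying the divergence theorem to $\vartheta_\varepsilon Y$ and letting $\varepsilon\to0$ gives
$$k_1a(0)+k_2a(L)=\int_\Omega(a\kappa_1+b\kappa_2-bK+\mathcal D)\,E\,dm .$$

*Gauss–Bonnet.* Regular level sets are connected, so their Euler characteristic is at most 2. By the coarea formula,
$$\int_\Omega bKE\,dm=\frac12\int_0^Lb(t)\,\chi(\{\varphi=t\})\,dt\le\int_0^Lb\,dt .$$
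This proves (4.1) and the statement about equality. ∎

## 5. Proofs of Theorem 4, Theorem 1 and Corollary 2

### The inequality in Theorem 4

We may assume $J=J(g,V)>0$. Fix $X_1,X_2>0$ and put $B=k_1X_1^2+k_2X_2^2$.

**Step 1: the weights.** For $\beta\in\mathbb R$ let
$$x_i=\tfrac12\Big(\sqrt{\beta^2+4X_i^2}-\beta\Big)>0,\qquad\text{so that}\qquad x_i(x_i+\beta)=X_i^2 .$$
The product $x_1x_2$ is continuous in $\beta$. It tends to $\infty$ as $\beta\to-\infty$ and to $0$ as $\beta\to+\infty$. So we can choose $\beta$ with
$$Lx_1x_2=B. \tag{5.1}$$
Define $\rho$ on $[0,L]$ by
$$\frac1{\rho(t)}=\frac{1-t/L}{x_1}+\frac{t/L}{x_2}.$$
Then $\rho$ lies between $x_1$ and $x_2$, so $\rho+\beta>0$. Let $a,b$ be as in (3.4). Then $a(0)=X_1^2$ and $a(L)=X_2^2$. Direct integration and (5.1) give
$$\int_0^L\rho^2=B,\qquad\int_0^L\rho^3=\frac B2(x_1+x_2),\qquad\int_0^L\rho^4=\frac B3(x_1^2+x_1x_2+x_2^2).$$
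In particular, the left side of (4.1) equals $2B$.

Put $p=\frac12(a+b)$ and $q=\frac12(a-b)$, and let $\|p\|,\|q\|$ be their norms in $L^2(0,L)$. We have $3p^2-q^2=3\rho^4+3\beta\rho^3+\frac12\beta^2\rho^2$. Hence
$$3\|p\|^2-\|q\|^2=B\,\Pi,\qquad\Pi=x_1^2+x_1x_2+x_2^2+\tfrac32\beta(x_1+x_2)+\tfrac12\beta^2. \tag{5.2}$$
Regrouping, and using the inequality of arithmetic and geometric means,
$$\begin{aligned}\Pi&=X_1^2+X_2^2+\tfrac12\big[x_1(x_2+\beta)+x_2(x_1+\beta)\big]+\tfrac12\beta^2\\&\ge X_1^2+X_1X_2+X_2^2+\tfrac12\beta^2 .\end{aligned} \tag{5.3}$$

**Step 2: the conformal factor.** The function $\omega=p(\varphi)|Z|_g$ on $M_1$ is invariant, Lipschitz, nonnegative and not identically zero. It is smooth where $Z\ne0$. Minimize
$$\int_M(6|\nabla v|^2+Sv^2)\,dm$$
over invariant $v\in W^{1,2}(M_1)$ with $\int\omega v^2dm=1$. Since $S>0$, Rellich's theorem gives a minimizer $v\ge0$, and the minimum $\lambda$ is positive. The minimizer solves
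$$-6\Delta_1v+Sv=\lambda\omega v .$$
By elliptic regularity and the strong maximum principle, $v$ is positive and $C^2$ on $M_1$, and smooth where $Z\ne0$.

From now on we compute everything with respect to $(v^2g,vV)$. The new scalar curvature is $v^{-3}(\lambda\omega v)$, and the new $E$ is $v^{-2}|Z|_g$. So in the new pair
$$S=\lambda\,p(\varphi)\,E. \tag{5.4}$$

**Step 3: the estimate.** Let $\mathsf s$ and $\mathsf e$ be the $L^2(dm)$ norms of $S$ and $\mathring{\mathrm{Ric}}_h$. By Lemma 2.2,
$$\mathsf s^2-12\mathsf e^2=48J .$$
By (5.4) and (4.2), $\int pSE\,dm=\mathsf s\|p\|$. By Cauchy–Schwarz and (4.2), $\int|q||\mathring{\mathrm{Ric}}_h|E\,dm\le\mathsf e\|q\|$.

Now $a\kappa_1+b\kappa_2=p(\kappa_1+\kappa_2)+q(\kappa_1-\kappa_2)$. So (3.1) and (4.1) give
$$2B\ \ge\ \tfrac12\mathsf s\|p\|-\mathsf e\|q\|+\int_\Omega\mathcal DE\,dm. \tag{5.5}$$

For $y_1\ge y_2\ge0$ and $z_1\ge z_2\ge0$ we have
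$$y_1z_1-y_2z_2\ge\sqrt{(y_1^2-y_2^2)(z_1^2-z_2^2)},$$
because the squares of the two sides differ by $(y_1z_2-y_2z_1)^2$. Apply this with $y=(\mathsf s,\sqrt{12}\,\mathsf e)$ and $z=(\|p\|/2,\|q\|/\sqrt{12})$. By (5.2),
$$\tfrac12\mathsf s\|p\|-\mathsf e\|q\|\ \ge\ \sqrt{48J\cdot\frac{B\Pi}{12}}=2\sqrt{JB\Pi}. \tag{5.6}$$
Thus $B\ge J\Pi$. By (5.3),
$$k_1X_1^2+k_2X_2^2\ \ge\ J\big(X_1^2+X_1X_2+X_2^2+\tfrac12\beta^2\big). \tag{5.7}$$
Taking $(X_1,X_2)$ to be a positive minimizer in (2.3) gives $J\le F(k_1,k_2)$.

### Equality in Theorem 4

Suppose $J=F(k_1,k_2)$, and run the argument with that minimizer. Then (5.7) forces $\beta=0$, so $q=0$. Equality also holds in (4.1), (5.5) and (5.6), and $\mathcal D=0$ on $\Omega$. With $q=0$, equality in (5.6) says that $\mathsf s^2=48J$. So $\mathsf e=0$.

The condition $\mathcal D=0$ means
$$\mathring A=0,\qquad\tau=\xi=0,\qquad\nabla(u+\log\rho)=0\qquad\text{on }\Omega .$$
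So the continuous function $E\rho^2$ is locally constant on the nonempty set where it is positive. Since $M$ is connected, it is a positive constant.

Hence $Z$ has no zeros, $v$ is smooth, and $M$ is the product of an interval with a level set. By the equality case of Proposition 4.1, $M\cong[0,1]\times S^2$.

Since $\mathsf e=0$, the new four-metric is Einstein. Its scalar curvature is positive by (5.4). After multiplying $v$ by a constant, (2.1) shows that $(M,v^2g,vV)$ is a static triple.

Since $\tau=\xi=0$, the functions $u$, $N$ and $H=-2u_n$ are constant on each level set. The level sets are therefore equidistant and umbilic, with constant mean curvature. So $v^2g=ds^2+r(s)^2g_0$ for a metric $g_0$ on $S^2$. By (3.3), $K$ is constant on each level set. Thus $g_0$ is round and $v^2g$ is locally conformally flat.

Kobayashi [K] and Lafontaine [La] proved that a locally conformally flat static triple is covered by the hemisphere or by a model triple (see [A, Theorem 1]). As $M\cong[0,1]\times S^2$, the triple $(M,v^2g,vV)$ is a model triple.

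Conversely, for a model triple, (2.2), (1.3) and (2.3) give
$$J=\frac{k_1r_1^2+k_2r_2^2}{r_1^2+r_1r_2+r_2^2}\ge F(k_1,k_2).$$
So equality holds for model triples. By Lemma 2.2 it also holds for their conformal changes. ∎

### Proof of Theorem 1

A static triple has compact universal cover by [A, Theorem B(i)], applied to the orientation cover if necessary. Hence $H^1(M;\mathbb R)=0$. By Lemma 2.1 and (2.2), Theorem 4 applies and gives
$$k_1r_1^2+k_2r_2^2\le F(k_1,k_2).$$
This is (1.5). We have seen that model triples give equality.

Suppose that equality holds. Then $(M,v^2g,vV)$ is a model triple for some positive even $v$, and it remains to show that $v$ is constant.

Both $h$ and $v^2h$ are Einstein. By the transformation law of the trace-free Ricci tensor, $f=1/v$ satisfies $\nabla_h^2f=\psi h$ for some function $\psi$. Taking the divergence and using $\mathrm{Ric}_h=3h$ gives $d\psi=-df$. Hence, for a constant $c$,
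$$\nabla_g^2(f-c)=-(f-c)\,g$$
on $M$, and so on the double $DM\cong S^1\times S^2$. By Obata's theorem [Ob], a closed manifold carrying a nonconstant solution of this equation is a round sphere. Therefore $v$ is constant. ∎

### Proof of Corollary 2

Use Theorem 1, and take $(X_1,X_2)=(r_1,r_2)$ in (2.3):
$$k_1r_1^2+k_2r_2^2\le F(k_1,k_2)\le\frac{k_1r_1^2+k_2r_2^2}{r_1^2+r_1r_2+r_2^2}.$$
So $r_1^2+r_1r_2+r_2^2\le1$, and equality here forces equality in Theorem 1. The converse is (1.3). ∎

## 6. Proof of Theorem 3

Fix $o\in\Sigma_i$, with inward unit normal $\nu$. Work in the double $DM$, which is smooth by Lemma 2.1.

A minimizing geodesic from $o$ to a point of $\operatorname{int}M$ can be folded into $M$ by the reflection of $DM$. The folded curve is still minimizing, so it is a smooth geodesic. It is nowhere tangent to the totally geodesic boundary. Hence it starts in a unit direction $e$ with $\langle e,\nu\rangle>0$, and afterwards stays in $\operatorname{int}M$.

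Therefore $U=\operatorname{int}M\setminus\operatorname{Cut}(o)$ is given in polar coordinates by $\langle e,\nu\rangle>0$ and $0<t<T(e)$. This set is open and has full measure. Write $d\mu=j(t,e)\,dt\,de$ on $U$.

Along a radial geodesic $\gamma$, let a prime denote $d/dt$ and put $H=j'/j$ and $\eta=V'/V$. The Riccati equation and (1.1) give
$$H'\le-\tfrac12H^2-\mathrm{Ric}(\gamma',\gamma'),\qquad\eta'=\mathrm{Ric}(\gamma',\gamma')-3-\eta^2 .$$
Adding these,
$$(H+\eta)'\le-3-\tfrac12H^2-\eta^2\le-3-\tfrac13(H+\eta)^2. \tag{6.1}$$
So $w=(Vj)^{1/3}$ satisfies
$$w''+w\le0,\qquad w(0)=0,\qquad w'(0)=(k_i\langle e,\nu\rangle)^{1/3}.$$
Sturm comparison gives $T(e)\le\pi$ and $Vj\le k_i\langle e,\nu\rangle\sin^3t$. By (1.2),
$$\sum_{l}k_l|\Sigma_l|=3\int_MV\,d\mu\le3k_i\int_{\langle e,\nu\rangle>0}\langle e,\nu\rangle\,de\int_0^\pi\sin^3t\,dt=3k_i\cdot\pi\cdot\frac43=4\pi k_i .$$
Since $i$ is arbitrary, this proves the inequality.

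If equality holds, then equality holds in (6.1) along almost every radial geodesic, and so on all of $U$ by continuity. The distance spheres in $U$ are then umbilic, with $H/2=\eta=\cot t$. Thus $g=dt^2+\sin^2t\,g_{S^2}$ on $U$.

By density, $g$ has constant curvature 1. The odd extension of $V$ therefore satisfies $\nabla^2V=-Vg$ on $DM$. By Obata's theorem, $DM$ is the unit sphere and $M$ is a hemisphere.

The remaining assertions follow from $|\partial M|\min_ik_i\le\sum_ik_i|\Sigma_i|$ and $\min_ik_i\le\frac1\ell\sum_ik_i$. ∎

## References

[A] L. Ambrozio, *On static three-manifolds with positive scalar curvature*, J. Differential Geom. 107 (2017).

[AM] V. Apostolov, G. Maschler, *Conformally Kähler, Einstein–Maxwell geometry*, J. Eur. Math. Soc. 21 (2019).

[BCM] S. Borghini, P. T. Chruściel, L. Mazzieri, *On the uniqueness of Schwarzschild–de Sitter spacetime*, arXiv:1909.05941.

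[BGH] W. Boucher, G. W. Gibbons, G. T. Horowitz, *Uniqueness theorem for anti-de Sitter spacetime*, Phys. Rev. D 30 (1984).

[BL] K. Broder, R. A. Lafuente, *$T^2$-invariant Einstein metrics on closed 4-manifolds*, arXiv:2610.18219.

[BM] S. Borghini, L. Mazzieri, *On the mass of static metrics with positive cosmological constant II*, arXiv:1711.07024.

[C] P. T. Chruściel, *On analyticity of static vacuum metrics at non-degenerate horizons*, Acta Phys. Polon. B 36 (2005).

[F] R. Rocha de Farias, *Area-minimizing surfaces and the rigidity of three-dimensional electrostatic systems*, arXiv:2611.32478.

[G1] M. Gursky, *The Weyl functional, de Rham cohomology, and Kähler–Einstein metrics*, Ann. of Math. 148 (1998).

[G2] M. Gursky, *Four-manifolds with $\delta W^+=0$ and Einstein constants of the sphere*, Math. Ann. 318 (2000).

[GHP] G. W. Gibbons, S. A. Hartnoll, C. N. Pope, *Bohm and Einstein–Sasaki metrics, black holes and cosmological event horizons*, arXiv:hep-th/0208031.

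[K] O. Kobayashi, *A differential equation arising from scalar curvature function*, J. Math. Soc. Japan 34 (1982).

[La] J. Lafontaine, *Sur la géométrie d'une généralisation de l'équation différentielle d'Obata*, J. Math. Pures Appl. 62 (1983).

[Le] C. LeBrun, *Weyl curvature, del Pezzo surfaces, and almost-Kähler geometry*, J. Geom. Anal. 25 (2015).

[LR] P. G. LeFloch, L. Rozoy, *Schwarzschild–de Sitter space is not rigid*, arXiv:2611.31019.

[LS] M. Li, S. Sun, *Compact toric Einstein four-manifolds*, arXiv:2610.10425.

[M] S. McCormick, *Static systems with many black holes and positive cosmological constant*, arXiv:2612.13691.

[Ob] M. Obata, *Certain conditions for a Riemannian manifold to be isometric with a sphere*, J. Math. Soc. Japan 14 (1962).

[Oz] T. Ozuch, *Positive Einstein metrics on infinitely many four-manifolds*, arXiv:2610.08052.

[Sh] Y. Shen, *A note on Fischer–Marsden's conjecture*, Proc. Amer. Math. Soc. 125 (1997).

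[St] D. Stern, *Scalar curvature and harmonic maps to $S^1$*, J. Differential Geom. 122 (2022).

[WW] X. Wang, Y.-K. Wang, *Brendle's inequality on static manifolds*, arXiv:1603.00379.
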